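\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\XX{\mathbb{X}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\bT{\mathbf{T}}
\def\eps{\varepsilon}

\title[Local time of random processes in random scenery]{Sharp bounds and large deviations for the local time of random processes in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kesten--Spitzer process; local time; large deviations; small ball probabilities}

\begin{document}

\begin{abstract}
The Kesten--Spitzer process is $\Delta_t=\int L_t(x)\,dW_x$, where $L$ is the local time of a symmetric $\alpha$-stable process and $W$ is an independent symmetric $\beta$-stable process. For $\alpha=\beta=2$, Castell, Guillotin-Plantard, P\`ene and Schapira bounded the density of $(\Delta_{T_1},\dots,\Delta_{T_k})$ by $C_k\prod_j(T_j-T_{j-1})^{-3/4}$ and asked how $C_k$ depends on $k$. We extend their bound to all $\alpha\in(1,2]$ and $\beta\in(0,2]$, and show that the best constant is $e^{O(k)}(k!)^{\alpha/2+1/\beta-1}$. For $\beta>1$ we deduce that $\Delta$ has a jointly continuous local time $\L$. We then determine the logarithmic asymptotics of the moments and of the upper tail of $\L_1(0)$, with a variational formula for the constant. In the Brownian case, $\log\PP(\L_1(0)\ge x)\sim-\frac54\,2^{1/5}(x/\kappa)^{4/5}$, where $\kappa$ is the best constant in a trace inequality of Nash type.
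\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and earlier work}
Fix $\alpha\in(1,2]$ and $\beta\in(0,2]$. Let $(Y_t,t\ge0)$ be the L\'evy process with $\EE[e^{i\omega Y_t}]=e^{-t|\omega|^\alpha/2}$, and let $L_t(x)$ be its jointly continuous local time \cite{Boy}. The \emph{scenery} is an independent two-sided L\'evy process $(W_x,x\in\RR)$ such that $\EE[\exp(i\int f\,dW)]=\exp(-\frac12\|f\|_\beta^\beta)$, where $\|f\|_\beta^\beta=\int|f|^\beta$. Kesten and Spitzer \cite{KS} obtained
$$\Delta_t:=\int_\RR L_t(x)\,dW_x$$
as the scaling limit of random walks in random scenery. When $\alpha=\beta=2$, both $Y$ and $W$ are standard Brownian motions, and $\Delta$ is called \emph{Brownian motion in random scenery}. Two exponents will appear throughout:
$$\delta:=1-\frac1\alpha+\frac1{\alpha\beta},\qquad \gamma:=\frac\alpha2+\frac1\beta-1>0 .$$
The first is the self-similarity index of $\Delta$. In the Brownian case $\delta=3/4$ and $\gamma=1/2$.

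For $\bT=(T_1,\dots,T_k)$ with $0=T_0<T_1<\dots<T_k$, put $t_j:=T_j-T_{j-1}$, $L^{(j)}:=L_{T_j}-L_{T_{j-1}}$ and
$$\Psi_\bT:=\frac1{(2\pi)^k}\int_{\RR^k}\exp\Big(-\frac12\Big\|\sum_{j=1}^k\theta_jL^{(j)}\Big\|_\beta^\beta\Big)\,d\theta .$$
If $\EE[\Psi_\bT]$ is finite, then by Fourier inversion $(\Delta_{T_1},\dots,\Delta_{T_k})$ has a continuous density, whose maximum is $\EE[\Psi_\bT]$ and is attained at the origin. For $\beta=2$ we have $\Psi_\bT=(2\pi)^{-k/2}\det(\langle L_{T_i},L_{T_j}\rangle)^{-1/2}$.

In the Brownian case, Castell, Guillotin-Plantard, P\`ene and Schapira \cite[Theorem 1]{CGPS} proved that
\begin{equation}\label{old}
c_k\prod_{j=1}^kt_j^{-3/4}\le\EE[\Psi_\bT]\le C_k\prod_{j=1}^kt_j^{-3/4}.
\end{equation}
They deduced that $\Delta$ has a jointly continuous local time $\L_t(x)$, and that the moments of $\L_1(0)$ are the limits of those of the normalized number of zeros of the random walk in random scenery. They raised the question of the growth of $C_k$, pointing to the large deviations of $\L$ as a motivation. They also noted that their proof does not readily extend to a stable $Y$, for which the level sets of $\Delta$ had been studied by Xiao \cite{X} and Khoshnevisan \cite{Kh}.

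The best estimates known to us are due to P\`ene \cite{P}, again for $\alpha=\beta=2$. Her results give $C_k\le C_\eta^k(k!)^{1/2+\eta}$ for every $\eta>0$, and
\begin{equation}\label{pene}
c^k(k!)^{3/4}\le\EE[\L_1(0)^k]\le C_\eta^k(k!)^{5/4+\eta}.
\end{equation}
This shows that the law of $\L_1(0)$ is determined by its moments. It leaves the exponent of the upper tail anywhere between $4/5$ and $4/3$.

\subsection{Statement of the results}
\subsubsection{Finite-dimensional densities}
We first give the optimal form of \eqref{old}, for all values of the parameters.

\begin{thm}\label{thm1}
Let $\alpha\in(1,2]$ and $\beta\in(0,2]$.
\begin{itemize}
\item[(i)] For every $r\ge1$ there is $C=C(\alpha,\beta,r)$ such that, for all $k$ and $\bT$,
$$\EE[\Psi_\bT^r]^{1/r}\le C^k(k!)^\gamma\prod_{j=1}^kt_j^{-\delta}.$$
\item[(ii)] There is $c=c(\alpha,\beta)>0$ such that $\EE[\Psi_\bT]\ge c^k\prod_jt_j^{-\delta}$ for all $k$ and $\bT$, and
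$$\EE[\Psi_\bT]\ge c^k(k!)^\gamma\prod_{j=1}^kt_j^{-\delta}\qquad\text{whenever }\max_jt_j\le2\min_jt_j .$$
\end{itemize}
\end{thm}

In particular the best constant $C_k$ in \eqref{old} is $e^{O(k)}\sqrt{k!}$. The density of $\Delta_t$ at $0$ is integrable near $t=0$ exactly when $\delta<1$, that is, when $\beta>1$. In this range we obtain the following extension of \cite[Theorem 3]{CGPS}.

\begin{coro}\label{cor2}
If $\beta>1$, then $\Delta$ has a jointly continuous local time $\L_t(x)$. It is locally H\"older continuous of every order less than $1-\delta$ in $t$, and of every order less than $(1-\delta)/(2\delta)$ in $x$. Moreover
\begin{equation}\label{mom}
\EE[\L_t(0)^k]=k!\int_{0<T_1<\dots<T_k<t}\EE[\Psi_\bT]\,d\bT .
\end{equation}
\end{coro}

\subsubsection{Large deviations of the local time}
Two constants are needed. Set $p:=2/(2\gamma+1)\in(0,2)$ and $a(\omega):=1+|\omega|^\alpha/2$. For a function $g$ on $\RR$, with $\hat g(\omega)=\int e^{-i\omega x}g(x)\,dx$, and for a real function $u$ on $\RR^2$, let
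$$\E(g):=\frac1{2\pi}\int a|\hat g|^2,\qquad \E(u):=\int\E(u(\cdot,y))\,dy,\qquad n_u(x):=\|\partial_yu(x,\cdot)\|_2 .$$
The first constant is
\begin{equation}\label{rho}
\rho:=\sup_{u\in C_c^\infty(\RR^2),\ u\ne0}\ \frac{\int u(x,0)^2\,dx}{\E(u)^{1/2}\,\|n_u\|_p}.
\end{equation}
For $\lambda>0$, let $\phi_\lambda$ be the centered stationary Gaussian process with covariance $\frac1{2\pi}\int e^{i\omega x}(\lambda+|\omega|^\alpha/2)^{-1}d\omega$. The second constant is
\begin{equation}\label{b}
b:=\lim_{\lambda\to0}\ \lim_{\ell\to\infty}\frac{\Phi(\lambda,\ell)}\ell,\qquad \Phi(\lambda,\ell):=-\log\EE\Big[\exp\Big(-\frac12\int_0^\ell|\phi_\lambda|^\beta\Big)\Big].
\end{equation}
These limits exist by Lemma \ref{smallball} below. For $\beta=2$ one has $b=2^{1/\alpha-1}/\sin(\pi/\alpha)$, see Section \ref{secbrown}.

\begin{thm}\label{thm3}
Let $\alpha,\beta\in(1,2]$. Then $\rho$ and $b$ are positive and finite, and
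$$\lim_{k\to\infty}\left(\frac{\EE[\L_1(0)^k]}{(k!)^{\delta+\gamma}}\right)^{1/k}=\A:=\frac{\rho}{2\,(1-\delta)^{1-\delta}\,(pb)^{1/p}} .$$
Moreover
$$\lim_{x\to\infty}x^{-1/(\delta+\gamma)}\log\PP(\L_1(0)\ge x)=-(\delta+\gamma)\,\A^{-1/(\delta+\gamma)} .$$
\end{thm}

In the setting of \cite{CGPS} and \cite{P}, this closes the gap in \eqref{pene}.

\begin{coro}\label{cor4}
Let $\alpha=\beta=2$, and let $\kappa$ be the best constant in the inequality
$$\int u(x,0)^2\,dx\le\kappa\,\|u\|_2^{1/2}\,\|\partial_xu\|_2^{1/2}\int\|\partial_yu(x,\cdot)\|_2\,dx,\qquad u\in C_c^\infty(\RR^2).$$
Then $3^{3/4}/(2\sqrt\pi)\le\kappa\le1$, and
$$\EE[\L_1(0)^k]=\big(2^{-1/4}\kappa+o(1)\big)^k(k!)^{5/4},\qquad \log\PP(\L_1(0)\ge x)\sim-\frac54\,2^{1/5}\Big(\frac x\kappa\Big)^{4/5}.$$
Furthermore, if $\mathcal N$ is an independent standard Gaussian variable, the law of $\sqrt{\L_1(0)}\,\mathcal N$ is not determined by its moments.
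\end{coro}

We do not know a closed form for $\kappa$. The bounds above place the coefficient of $-x^{4/5}$ between $1.43$ and $2.05$. The variable $\sqrt{\L_1(0)}\,\mathcal N$ is, up to a constant, the limit in the central limit theorem of \cite{P}, which is proved there in the sense of moments. The last assertion shows that convergence in law cannot be obtained from these moments alone.

Thus $\L_1(0)$ has no exponential moment, whereas fractional Brownian motion of the same index $3/4$ has a local time with tail exponent $4/3$ \cite{CLRS}. Here is a heuristic explanation. Keeping $Y$ in an interval of length $l$ costs $l^{-2}$ on the logarithmic scale. Keeping $W$ in a tube of width $w$ over that interval costs $l/w^2$. The process $\Delta$ then resembles $w$ times a Brownian motion, and its local time reaches $x$ at cost $w^2x^2$. The three costs balance at $x^{4/5}$.

Let us describe the proofs and their sources. As in \cite{P}, Theorem \ref{thm1} is reduced to bounding the distance from $L_1$ to a finite-dimensional space. In \cite{CGPS,P} this is done with the Ray--Knight theorem. We use instead the classical fact that the occupation times of a Markov chain are independent Gamma variables given its sequence of states (see \cite{BHK} for their joint density). We combine it with an elementary version of the bounds on marginals of product measures in \cite{RV}.

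For Theorem \ref{thm3} we take moments at an exponential time, as in \cite{Chen,CLRS}, and express them through powers of a random positive operator built from the scenery. The main work is to find the moments of its norm. We borrow four standard devices: the variational formula for the symmetric part of a resolvent \cite{KLO}, folding onto a circle in the manner of Donsker and Varadhan, the IMS localization formula of spectral theory, and the subadditivity approach to small ball constants \cite{LL,LS}.

Sections \ref{sec1} to \ref{secbrown} prove the four statements in the order in which they appear. We write $\EE[X,A]$ for $\EE[X\mathbf 1_A]$. Constants $c,C$ may change from line to line and do not depend on $k$ unless this is indicated.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

\subsection{The lower bounds}
If $\epsilon_j$ are independent uniform signs, then $\EE|\sum\epsilon_jx_j|^\beta\le(\sum x_j^2)^{\beta/2}\le\sum|x_j|^\beta$. The integral defining $\Psi_\bT$ is invariant under sign changes of the $\theta_j$, so Jensen's inequality gives $\Psi_\bT\ge c^k\prod_j\|L^{(j)}\|_\beta^{-1}$. The variables $t_j^{-\delta}\|L^{(j)}\|_\beta$ are i.i.d.\ and finite. This proves the first bound in (ii).

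For the second, we may assume by scaling that $1\le t_j\le2$. Let $A_j$ be the event that $|Y_s-Y_{T_{j-1}}|<1/2$ on $[T_{j-1},T_j]$, and that $Y_{T_j}-Y_{T_{j-1}}$ is negative if $Y_{T_{j-1}}\ge0$ and positive otherwise. By symmetry, the conditional probability of $A_j$ given the path up to $T_{j-1}$ is a constant, which is at least some $c_0>0$. Hence $A:=\bigcap_jA_j$ has probability at least $c_0^k$, and
$$\EE\big[|\hat L^{(j)}(\omega)|^2\,\big|\,A\big]\le c_0^{-1}\EE\big[|\hat L^{(j)}(\omega)|^2\big]\le C(1+|\omega|)^{-\alpha}.$$
On $A$, all the $L^{(j)}$ are supported in $[-1,1]$. Let $G$ be their Gram matrix in $L^2$. Since $|x|^\beta\le k+k^{1-2/\beta}x^2$, we have on $A$
$$\Psi_\bT\ge e^{-k}(2\pi)^{-k/2}k^{k(1/\beta-1/2)}(\det G)^{-1/2}.$$
Hadamard's inequality in the Fourier basis of $L^2[-1,1]$ gives
$$\det(k^{\alpha-1}G)\le\det\Big(\mathrm{Id}+k^{\alpha-1}\sum_jL^{(j)}\otimes L^{(j)}\Big)\le\prod_{m\in\ZZ}\Big(1+k^{\alpha-1}\sum_j|\hat L^{(j)}(\pi m)|^2\Big).$$
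By concavity, $\EE[\log\det(k^{\alpha-1}G)\mid A]\le\sum_m\log(1+Ck^\alpha(1+|m|)^{-\alpha})\le Ck$. Therefore
$$\EE[\Psi_\bT]\ge\PP(A)\exp\big(\EE[\log\Psi_\bT\mid A]\big)\ge c^kk^{k(1/\beta-1/2)+k(\alpha-1)/2}=c^kk^{\gamma k}.$$

\subsection{The upper bound}
Let $I_{m,i}:=[i/m,(i+1)/m]$. Let $M$ be the smallest $m\ge1$ such that $L_1\ge1/m$ on some $I_{m,i}$, and let $I_*$ be the leftmost such interval for $m=M$.

Fix an even integer $n$. Cut $I_{m,i}$ into $4n$ intervals of length $h=1/(4nm)$ and keep every other one. We call these $2n$ intervals the \emph{cells} of $I_{m,i}$. For a measure $\mu$, let $\Xi=\Xi(Y,\mu)$ be the $n$-th largest of the numbers $h^{-2/\beta}\mu(J)$, where $J$ runs over the cells of $I_*$. Let $d_\mu$ denote the distance in $L^2(\mu)$.

\begin{prop}\label{dist}
For every $r\ge1$ there is $C$ with the following property. For every even $n\ge80r$, every locally finite measure $\mu$ with full support, and every vector space $V$ of continuous functions with $\dim V\le n/2$,
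$$\EE\big[\big(\Xi/d_\mu(L_1,V)^2\big)^r\big]\le Cn^{2\gamma r}.$$
\end{prop}

We first deduce part (i) of the theorem. Let $\sigma$ be a random measure independent of $Y$ such that
\begin{equation}\label{sigma}
\EE\Big[\exp\Big(-\int f^2\,d\sigma\Big)\Big]=\exp\Big(-\frac12\|f\|_\beta^\beta\Big).
\end{equation}
For $\beta<2$ it is the Stieltjes measure of a two-sided $(\beta/2)$-stable subordinator. For $\beta=2$ it is half the Lebesgue measure. Let $V_j$ be the span of $L^{(1)},\dots,L^{(j)}$. Computing the Gaussian integral, and writing the Gram determinant as a product of squared distances, we get
$$\Psi_\bT=(4\pi)^{-k/2}\,\EE\Big[\prod_jd_\sigma(L^{(j)},V_{j-1})^{-1}\,\Big|\,Y\Big].$$
Rescale the $j$-th piece of the path and the measure by setting
$$Y^j_s:=t_j^{-1/\alpha}\big(Y_{T_{j-1}+t_js}-Y_{T_{j-1}}\big),\qquad\sigma_j(B):=t_j^{-2/(\alpha\beta)}\sigma\big(Y_{T_{j-1}}+t_j^{1/\alpha}B\big),$$
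for $s\le1$. Then $d_\sigma(L^{(j)},V_{j-1})=t_j^\delta d_j$, where $d_j$ is the distance in $L^2(\sigma_j)$ from the local time of $Y^j$ at time $1$ to the rescaled space $V_{j-1}$. Take $n:=2\lceil40r\rceil k$ and $\Xi_j:=\Xi(Y^j,\sigma_j)$. The Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{cs}
\EE[\Psi_\bT^r]\le\prod_jt_j^{-\delta r}\ \EE\Big[\prod_j(\Xi_j/d_j^2)^r\Big]^{1/2}\,\EE\Big[\prod_j\Xi_j^{-r}\Big]^{1/2}.
\end{equation}
Given $\sigma$ and the path up to $T_{j-1}$, the measure $\sigma_j$ and the space $V_{j-1}$ are known, and $Y^j$ is a copy of $Y$. By Proposition \ref{dist} and successive conditioning, the first expectation on the right of \eqref{cs} is at most $(Cn^{2\gamma r})^k$.

Given $Y$, each $\sigma_j$ has the law of $\sigma$. So $\Xi_j$ is the $n$-th largest of $2n$ independent copies of $\sigma([0,1])$. By \eqref{sigma}, $\PP(\sigma([0,1])\le x)\le e^{1-x^{-\beta/2}/2}\le Cx$. Hence $\PP(\Xi_j\le x)\le4^n(Cx)^{n+1}$ and $\EE[\Xi_j^{-n}]\le C^n$. As $n\ge rk$, H\"older's inequality bounds the second expectation by $C^k$. Since $n\le Ck$ and $k^k\le e^kk!$, part (i) follows. \hfill$\square$

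\subsection{Proof of Proposition \ref{dist}}
We rely on the following lemma, proved in the next subsection.

\begin{lem}\label{anti}
There is $C=C(\alpha)$ with the following property. Let $n\ge8$ be even and $\lambda,h,\eps\in(0,1]$. Let $F\subset\RR$ consist of $n$ points at mutual distances at least $h$, and let $V$ be a subspace of the Euclidean space $\RR^F$ with $\dim V\le n/2$. Then
$$\PP\Big(\min_FL_1\ge\lambda,\ \mathrm{dist}(L_1|_F,V)\le\eps\sqrt{n\lambda h^{\alpha-1}}\Big)\le(\lambda h)^{-1}(C\eps)^{n/8}.$$
\end{lem}

We first check that $M$ has an exponential tail. As $L_1$ is continuous and $L_1(0)>0$ a.s., there is $c\in(0,1)$ with $\PP(\min_{[-c,c]}L_1\ge c)\ge1/2$. Cut the time interval $[0,1]$ into $m':=\lfloor cm\rfloor$ equal pieces, where $m\ge1/c$. By independence and scaling, with probability at least $1-2^{-m'}$ one of these pieces produces a local time at least $c/m'\ge1/m$ on an interval of length $2c/m'\ge2/m$. Thus $\PP(M>m)\le2^{-\lfloor cm\rfloor}$.

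For each $(m,i)$, select the $n$ cells of $I_{m,i}$ with the largest $\mu$-mass. In each of them pick a point according to the normalized restriction of $\mu$, independently of $Y$. This gives an $h$-separated set $F_{m,i}$. Write $\EE'$ for the expectation over these choices. Let $F$ be the set attached to $I_*$, and let $D:=\mathrm{dist}(L_1|_F,V|_F)$. For every $v\in V$ we have $\int(L_1-v)^2d\mu\ge\Xi h^{2/\beta}\EE'[D^2]$, where $h=1/(4nM)$. So by Jensen's inequality
$$\big(\Xi/d_\mu(L_1,V)^2\big)^r\le\EE'\big[(h^{-2/\beta}D^{-2})^r\big].$$
We may therefore regard the sets $F_{m,i}$ as fixed. With $Z:=\sqrt{nM^{-1}h^{\alpha-1}}/D$, we have
\begin{equation}\label{Z}
h^{-2/\beta}D^{-2}=4^{2\gamma+1}\,Z^2M^{2\gamma+2}\,n^{2\gamma}.
\end{equation}
If $\sup_{[0,1]}|Y|\le R$ and $M=m$, there are at most $2Rm$ possibilities for $I_*$. Since $\sup_{[0,1]}|Y|$ is integrable, Lemma \ref{anti} with $\lambda=1/m$ gives
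$$\PP(M=m,\ Z\ge1/\eps)\le C/R+2Rm\cdot4nm^2(C\eps)^{n/8}.$$
For $R=\eps^{-n/16}$ this is at most $m^3(C\eps)^{n/16}$. As $n/16\ge5r$, we get $\EE[Z^{4r},M=m]\le Cm^3$, with $C$ independent of $n$. By the Cauchy--Schwarz inequality and the tail bound on $M$, we obtain $\EE[Z^{2r}M^{(2\gamma+2)r}]\le C$. We conclude by \eqref{Z}. \hfill$\square$

\subsection{Proof of Lemma \ref{anti}}
Put $w:=\eps\sqrt{n\lambda h^{\alpha-1}}$. We first work at an independent exponential time $\zeta$ of mean $1$. Kill $Y$ at $\zeta$ and time-change it by the inverse of $\sum_{x\in F}L_t(x)$. The result is a continuous-time Markov chain on $F$ with finite lifetime \cite[Chapter V]{BG}, which spends a total time $L_\zeta(x)$ at $x$. Its mean holding time $g_x$ at $x$ is the mean local time at $x$ of $Y$, started from $x$ and stopped at $\zeta$ or on hitting $F\setminus\{x\}$. If $\tau_h$ is the exit time of $(-h,h)$, then
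$$g_x\ge e^{-1}\EE[L_{h^\alpha\wedge\tau_h}(0)]=ch^{\alpha-1}.$$
Given the sequence of states of the chain, the $L_\zeta(x)$, $x\in F$, are independent. Each is a sum of some number $m$ of exponential variables with mean $g_x$. For $m\ge1$, the density of this sum at $z$ is $g_x^{-1}$ times the probability that a Poisson variable of mean $z/g_x$ equals $m-1$. It is therefore at most $(g_xz)^{-1/2}$. So the conditional law of $L_\zeta(x)$, restricted to $[\lambda,\infty)$, has a density bounded by $C(\lambda h^{\alpha-1})^{-1/2}$.

We may assume that $\dim V=n/2$. Let $P$ be a matrix whose rows form an orthonormal basis of $V^\perp$. By the Cauchy--Binet formula, the squares of its maximal minors add up to $1$. So some set $S$ of $n/2$ columns has a minor of modulus at least $2^{-n/2}$. Condition also on $L_\zeta(x)$ for $x\notin S$. The condition $\mathrm{dist}(L_\zeta|_F,V)\le2w$ then confines $L_\zeta|_S$ to a set of volume at most $2^{n/2}(Cw/\sqrt n)^{n/2}$. Hence
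\begin{equation}\label{zeta}
\PP\Big(\min_FL_\zeta\ge\lambda,\ \mathrm{dist}(L_\zeta|_F,V)\le2w\Big)\le(C\eps)^{n/2}.
\end{equation}
Now let $\eta:=\eps^{n/4}$. Suppose that the event in the lemma holds, that $\sum_F(L_{1+\eta}-L_1)\le w$, and that $\zeta\in[1,1+\eta]$. Then the event in \eqref{zeta} holds. We have $\PP(\zeta\in[1,1+\eta])\ge e^{-2}\eta$. Also $\EE[L_{1+\eta}(x)-L_1(x)]\le C\eta$, because the density of $Y_t$ is uniformly bounded for $t\ge1$. The probability in the lemma is thus at most
$$Cn\eta/w+e^2\eta^{-1}(C\eps)^{n/2}\le(\lambda h)^{-1}C^n\eps^{n/4-1},$$
and $n/4-1\ge n/8$. \hfill$\square$

\section{Proof of Corollary \ref{cor2}}
We follow the classical Fourier method, as in \cite[Section 4]{CGPS}. In this section constants may depend on $k$ and on an upper bound for $t$.

Let $\varphi_\eps$ be the centered Gaussian density of variance $\eps$, and let $\L^\eps_t(x):=\int_0^t\varphi_\eps(\Delta_s-x)\,ds$. The density of $(\Delta_{T_1},\dots,\Delta_{T_k})$ is continuous and at most $C\prod t_j^{-\delta}$, which is integrable. By dominated convergence, $\EE[\prod_{i\le k}\L_t^{\eps_i}(x)]$ has a limit as all $\eps_i\to0$. So $\L_t^\eps(x)$ converges in every $L^k(\PP)$ to a variable $\L_t(x)$, the formula \eqref{mom} holds, and
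\begin{equation}\label{time}
\EE[|\L_t(x)-\L_s(x)|^k]\le C|t-s|^{k(1-\delta)}.
\end{equation}
Consider the random norm $\|\vartheta\|_L:=\|\sum_j\vartheta_jt_j^{-\delta}L^{(j)}\|_\beta$ on $\RR^k$. Let $k$ be even and $\eta\in(0,1]$. Use Fourier inversion, the bound $|e^{iy}-e^{iy'}|\le2|y-y'|^\eta$, and the substitution $\theta_j=t_j^{-\delta}\vartheta_j$, which gives $\prod_j|\theta_j-\theta_{j+1}|\le C|\vartheta|^k\prod_jt_j^{-2\delta}$ with $\theta_{k+1}=0$. We get
\begin{multline}\label{space}
\EE[|\L_t(x)-\L_t(x')|^k]\\
\le C|x-x'|^{k\eta}\int_{T_k<t}\prod_jt_j^{-\delta(1+2\eta)}\ \EE\Big[\int|\vartheta|^{k\eta}e^{-\|\vartheta\|_L^\beta/2}d\vartheta\Big]\,d\bT .
\end{multline}
Let $B$ be the unit ball of $\|\cdot\|_L$. The inner integral is at most $C\,\mathrm{vol}(B)\max_B|\vartheta|^{k\eta}$. The volume of $B$ is a constant times $\Psi_\bT\prod t_j^\delta$, so by Theorem \ref{thm1} its moments are bounded uniformly in $\bT$.

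Let $(e_j)$ be the canonical basis. If $\vartheta\in B$, then for each $i$ the convex set $B$ contains $\pm\vartheta$ and the points $\pm e_j/\|e_j\|_L$, $j\ne i$. Comparing volumes gives
$$\max_B|\vartheta|\le C\,\mathrm{vol}(B)\prod_j(1+\|e_j\|_L).$$
Each $\|e_j\|_L$ has the law of $\|L_1\|_\beta$. This variable has all moments, since $\|L_1\|_\beta^{\beta m}\le1+\int L_1^{m+1}$ by Jensen's inequality, and the right side is integrable by Kac's moment formula. So the expectation in \eqref{space} is bounded, and the integral converges if $\delta(1+2\eta)<1$.

Kolmogorov's criterion, applied with \eqref{time} and \eqref{space}, gives the stated version of $\L$. The occupation formula follows by letting $\eps\to0$ in $\int f(x)\L^\eps_t(x)\,dx$, for $f$ continuous with compact support. \hfill$\square$

\section{Proof of Theorem \ref{thm3}}\label{sec3}

\subsection{Scheme of the proof}
From now on $\beta>1$, and $T_1<T_2<\cdots$ are the points of an independent Poisson process of rate $1$. Put $a_k:=\EE[\Psi_{T_1,\dots,T_k}]$. Integrating \eqref{mom} against $e^{-t}dt$ and using scaling, we get
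$$k!\,a_k=\Gamma(1+(1-\delta)k)\,\EE[\L_1(0)^k].$$
By Stirling's formula, the first limit in Theorem \ref{thm3} is equivalent to
\begin{equation}\label{goal}
\lim_{k\to\infty}\big(a_k/(k!)^\gamma\big)^{1/k}=\A_0:=\frac\rho2\,(pb)^{-1/p}.
\end{equation}
The second limit follows from the first by a lemma of K\"onig and M\"orters (\cite[Lemma 2.3]{KM}, see also \cite[Section 1.2]{Chen}). It states that if $X\ge0$, $s>0$ and $(\EE[X^k]/(k!)^s)^{1/k}\to A\in(0,\infty)$, then $x^{-1/s}\log\PP(X\ge x)\to-sA^{-1/s}$.

Let $\xi:=W'$, and let $\xi_J$ be its restriction to a bounded interval $J$. For Lipschitz $g$, the distribution $g\xi_J$ is defined pathwise by integration by parts, and it depends only on $g|_J$. For a distribution $\nu$ set
$$N_\lambda(\nu)^2:=\frac1{2\pi}\int\frac{|\hat\nu(\omega)|^2}{\lambda+|\omega|^\alpha/2}\,d\omega,\qquad N:=N_1 .$$
Thus $N$ is the norm dual to $\E^{1/2}$. By \eqref{sigma}, $\xi$ can be realized as a Gaussian white noise with random intensity $2\sigma$. Then $\EE[N_\lambda(\xi_J)^2\mid\sigma]=C_\lambda\sigma(J)$, so $N_\lambda(\xi_J)$ is a.s.\ finite. Since $\alpha/2>1/2$, the Sobolev space $H^{\alpha/2}$ is an algebra. By duality,
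\begin{equation}\label{mult}
N_\lambda(g\nu)\le C_\lambda\,\E(g)^{1/2}N_\lambda(\nu).
\end{equation}
If $\nu_c$ is the image of $\nu$ under $x\mapsto cx$, then $N_\lambda(\nu_c)^2=c^{\alpha-1}N_{\lambda c^\alpha}(\nu)^2$. As $\alpha-1+2/\beta=2\gamma+1=2/p$, it follows that
\begin{equation}\label{scal}
N_\lambda(\xi_{[0,ch]})^2\ \overset{(d)}=\ c^{2/p}N_{\lambda c^\alpha}(\xi_{[0,h]})^2 .
\end{equation}
For a bounded open interval $I$ and $f\in L^2(I)$, define
\begin{gather*}
s^I_\theta(f):=\sup_{g\in C_c^\infty(I)}\big\{2\langle f,g\rangle-\E(g)-\theta^2N(g\xi)^2\big\},\\
\Lambda_I:=\sup_{\|f\|_2\le1}\frac1{2\pi}\int_\RR s_\theta^I(f)\,d\theta .
\end{gather*}
The limit \eqref{goal} results from the next three propositions.

\begin{prop}\label{lower}
The constants $b$ and $\rho$ are positive and finite, and
$$\liminf_{k\to\infty}\big(a_k/(k!)^\gamma\big)^{1/k}\ge\A_0 .$$
\end{prop}

\begin{prop}\label{reduce}
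For every $\eps>0$ there is a bounded interval $I$ such that, for $k$ large,
$$a_k\le Ck^4(1+\eps)^k\,\EE[\Lambda_I^k]+C^k(k!)^\gamma e^{-ck^2}.$$
\end{prop}

\begin{prop}\label{window}
For every bounded interval $I$,
$$\limsup_{k\to\infty}\big(\EE[\Lambda_I^k]/(k!)^\gamma\big)^{1/k}\le\A_0 .$$
\end{prop}

\subsection{Three preliminary lemmas}
The first lemma gives the cost of making the scenery small on an interval.

\begin{lem}\label{smallball}
The limits in \eqref{b} exist, $b$ is finite, and for all $\lambda,h>0$,
$$\lim_{t\to\infty}t^{-p/2}\log\EE\big[e^{-tN_\lambda(\xi_{[0,h]})^2/2}\big]=-bh .$$
\end{lem}

\begin{proof}
Take a smooth mollification of $\phi_\lambda$, and compute the expectation of $\exp(i\int_0^\ell\phi_\lambda\,dW)$ by conditioning first on $\phi_\lambda$ and then on $W$. Removing the mollification gives
$$\Phi(\lambda,\ell)=-\log\EE\big[e^{-N_\lambda(\xi_{[0,\ell]})^2/2}\big].$$
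So $\Phi$ is nonincreasing in $\lambda$. The restrictions of $\xi$ to disjoint intervals are independent and symmetric. Averaging over their signs and using Jensen's inequality, we get for every nonnegative quadratic form $Q$ and every finite partition of an interval $I$ into intervals $J$,
\begin{equation}\label{signs}
\EE[e^{-Q(\xi_I)}]\ge\prod_J\EE[e^{-Q(\xi_J)}].
\end{equation}
Hence $\Phi$ is subadditive in $\ell$, and it is nondecreasing in $\ell$ by definition. Therefore $\Phi(\lambda,\ell)/\ell$ converges to its infimum $b(\lambda)<\infty$, and $b(\lambda)\uparrow b$ as $\lambda\downarrow0$.

By \eqref{scal}, the logarithm in the lemma equals $-\Phi(\lambda_t,\ell_t)$, with $\lambda_t=\lambda t^{-\alpha p/2}$ and $\ell_t=ht^{p/2}$. As $\Phi(\lambda_t,\ell_t)\ge\ell_tb(\lambda_t)$, we have $\liminf\Phi(\lambda_t,\ell_t)/\ell_t\ge b$. For the converse we show that, for $\eps>0$ and $0<\lambda<\mu\le1$,
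\begin{equation}\label{lowfreq}
\Phi(\lambda,\ell)\le(1+\eps)\Phi(\mu,\ell)+\big(\eps+C_\eps\mu^{1/(5\alpha)}\big)\ell+\log(1+C_\eps\ell/\lambda).
\end{equation}
Write $\phi_\lambda=\phi_\mu+\psi$, with $\psi$ an independent stationary Gaussian process. Its spectral density is at most $C\mu^{1/4}|\omega|^{-5\alpha/4}$. Hence $\EE[(\psi(x)-\psi(0))^2]\le C\mu^{1/4}|x|^{5\alpha/4-1}$, and also $\EE[\psi(0)^2]\le C/\lambda$. Use $|x+y|^\beta\le(1+\eps)|x|^\beta+\eps+C_\eps y^2$ and Jensen's inequality. It remains to bound $-\log\EE[\exp(-C_\eps\int_0^\ell\psi^2)]$, which is half the logarithm of a Fredholm determinant.

By Hadamard's inequality this quantity is at most $\frac12\sum_e\log(1+2C_\eps\EE[\langle\psi,e\rangle^2])$, where $e$ runs over the Haar basis of $L^2[0,\ell]$. The constant function gives the last term of \eqref{lowfreq}. For $r=2^{-j}\ell$ there are $\ell/r$ Haar functions with support of length $r$, and each satisfies $\EE[\langle\psi,e\rangle^2]\le C\mu^{1/4}r^{5\alpha/4}$. Since $5\alpha/4>1$, together they contribute at most $C_\eps\mu^{1/(5\alpha)}\ell$. This proves \eqref{lowfreq}.

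Taking $\mu=\eps=1$ and $\ell\to\infty$ shows that $b<\infty$. Taking $(\lambda,\ell)=(\lambda_t,\ell_t)$, and letting $t\to\infty$, then $\mu\to0$, then $\eps\to0$, gives $\limsup\Phi(\lambda_t,\ell_t)/\ell_t\le b$.
\end{proof}

The second lemma is the operator representation. Let $\XX$ be a bounded open interval or a circle $\TT=\RR/\ell\ZZ$.
\begin{itemize}
\item For an interval, $\tau$ is the exit time of $Y$, the space $H_\XX$ is the closure of $C_c^\infty(\XX)$ for $\E_\XX:=\E$, and the scenery is $\xi_\XX$.
\item For a circle, we project $Y$ and its local times onto $\TT$, set $\tau=\infty$, and repeat $\xi_{(0,\ell]}$ periodically. Here $H_\TT=H^{\alpha/2}(\TT)$ and $\E_\TT(g)=\ell^{-1}\sum_{\omega\in(2\pi/\ell)\ZZ}a(\omega)|\hat g(\omega)|^2$.
\end{itemize}
In both cases $N_\XX$ is the dual norm on $H_\XX^*$, and the scenery belongs a.s.\ to $H^*_\XX$. For an interval, $N_\XX\le N$.

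\begin{lem}\label{resolvent}
There are random nonnegative self-adjoint operators $S_\theta$ on $L^2(\XX)$, of norm at most $1$, such that
\begin{equation}\label{var}
\langle f,S_\theta f\rangle=\sup_{g\in H_\XX}\big\{2\langle f,g\rangle-\E_\XX(g)-\theta^2N_\XX(g\xi)^2\big\}.
\end{equation}
With $K_\Theta:=\frac1{2\pi}\int_{-\Theta}^\Theta S_\theta\,d\theta$, we have for every bounded real $f$
$$\EE\langle f,K_\Theta^kf\rangle=\int_{[-\Theta,\Theta]^k}\frac{d\theta}{(2\pi)^k}\int_\XX f(x)\,\EE_x\Big[f(Y_{T_k})\,e^{-\|\sum_j\theta_jL^{(j)}\|_\beta^\beta/2},\ T_k<\tau\Big]dx .$$
\end{lem}

\begin{proof}
Let $A\ge1$ be the self-adjoint operator of the form $\E_\XX$. Since $H_\XX$ is an algebra, $B:=A^{-1/2}\xi A^{-1/2}$ is bounded and self-adjoint, and it depends continuously on $\xi\in H^*_\XX$. Put $R_\theta:=A^{-1/2}(1-i\theta B)^{-1}A^{-1/2}$ and
$$S_\theta:=\tfrac12(R_\theta+R_{-\theta})=A^{-1/2}(1+\theta^2B^2)^{-1}A^{-1/2}.$$
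Formula \eqref{var} is the usual variational formula for the inverse of $1+\theta^2B^2$.

Replace $\xi$ by its convolution with a smooth even approximate identity $\varphi_\eta$. The Feynman--Kac formula then gives
$$R_\theta f(x)=\EE_x\Big[f(Y_{T_1})\exp\Big(i\theta\int_0^{T_1}(\xi*\varphi_\eta)(Y_s)\,ds\Big),\ T_1<\tau\Big].$$
Apply the Markov property and average over the scenery. This identifies $\EE\langle f,R_{\theta_1}\cdots R_{\theta_k}f\rangle$ with the integral over $\XX$ in the lemma, with $L^{(j)}*\varphi_\eta$ in place of $L^{(j)}$ and the norm taken over $\XX$. As $\eta\to0$, the contractions $R_\theta$ converge in norm and the mollified local times converge uniformly. So the identity holds without mollification. It remains to integrate in $\theta$.
\end{proof}

The third lemma localizes the two quadratic forms. Fix $\chi\in C_c^\infty((0,1))$ with $\|\chi\|_2=1$, and put $\chi_z:=R^{-1/2}\chi((\cdot-z)/R)$.

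\begin{lem}\label{ims}
For every $\eps>0$ there is $R\ge1$ such that the following hold.
\begin{itemize}
\item[(a)] For all $\ell$, $g\in H_\TT$ and $\nu\in H_\TT^*$, viewed as periodic objects on $\RR$,
$$\int_0^\ell\E(\chi_zg)\,dz\le(1+\eps)\E_\TT(g),\qquad\int_0^\ell N(\chi_z\nu)^2dz\le(1+\eps)N_\TT(\nu)^2 .$$
\item[(b)] For all $g\in C_c^\infty(\RR)$ and $h\in(0,1]$, with $\lambda=(R/h)^\alpha$,
$$\frac1h\int_\RR N_\lambda(g\xi_{[z,z+h]})^2dz\le(1+\eps)N(g\xi)^2 .$$
\end{itemize}
\end{lem}

\begin{proof}
Let $P_R:=|\hat\chi_0|^2/2\pi$, which is a probability density. By Plancherel's formula in $z$, multiplying by $\chi_z$ and integrating in $z$ replaces the weight $a^{\pm1}$ by $a^{\pm1}*P_R$. From $a(\omega-\omega')\le a(\omega)(1+C|\omega'|+C|\omega'|^\alpha)$ we get $a*P_R\le(1+\eps)a$ for $R$ large.

For $a^{-1}$ we only use $P_R(\omega')\le C/(R\omega'^2)$. Let $\eta>0$ be small. If $|\omega'|\le\eta(1+|\omega|)$, then $a(\omega-\omega')^{-1}\le(1+C\eta)a(\omega)^{-1}$. Otherwise $P_R(\omega')\le C/(R\eta^2a(\omega))$. Since $a^{-1}$ is integrable, we get $a^{-1}*P_R\le(1+\eps)a^{-1}$ for $R$ large. This proves (a).

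The last argument also applies to $\chi=\mathbf 1_{[0,1]}$, on the line. After a dilation by $R/h$, it bounds the left side of (b) by $(1+\eps)N_\lambda(g\xi)^2$. Finally $N_\lambda\le N$.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
Fix $u\in C_c^\infty(\RR^2)$ such that $f:=u(\cdot,0)$ has $\|f\|_2=1$. Choose an interval $I$ such that $u$ is supported in $I\times\RR$, and use Lemma \ref{resolvent} with $\XX=I$. By that lemma and Jensen's inequality for the spectral measure of $f$,
$$\|f\|_1\|f\|_\infty\,a_k\ge\EE\langle f,K_\Theta^kf\rangle\ge\EE\big[\langle f,K_\Theta f\rangle^k\big].$$
Let $Q(\nu):=\int N(\partial_yu(\cdot,y)\nu)^2dy$ and $Q:=Q(\xi_I)$. For $c_1,c_2>0$, test \eqref{var} with the real part of $c_1\int u(\cdot,y/c_2)e^{-i\theta y}dy$. Plancherel's formula in $y$ gives
$$\lim_{\Theta\to\infty}\langle f,K_\Theta f\rangle\ge2c_1-c_1^2\big(c_2\E(u)+Q/c_2\big).$$
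The supremum of the right side is $(4\E(u)Q)^{-1/2}$. By monotone convergence,
\begin{equation}\label{akQ}
\|f\|_1\|f\|_\infty\,a_k\ge(4\E(u))^{-k/2}\,\EE[Q^{-k/2}].
\end{equation}
Cut $I$ into intervals $J$ of equal length $h\le1$, with left endpoints $x_J$. For smooth $g$, extend $(g-g(x_J))|_J$ by reflection across the right endpoint of $J$, and then by zero. The extension has $H^1$-norm at most $C\sqrt h\|g'\|_\infty$. By \eqref{mult} and Minkowski's inequality,
$$Q(\xi_J)^{1/2}\le\big(n_u(x_J)+C_u\sqrt h\big)N(\xi_J).$$
Now \eqref{signs} and Lemma \ref{smallball} give
$$\liminf_{t\to\infty}t^{-p/2}\log\EE[e^{-tQ/2}]\ge-b\sum_Jh\big(n_u(x_J)+C_u\sqrt h\big)^p .$$
The right side tends to $-b\|n_u\|_p^p$ as $h\to0$. So for every $B>b\|n_u\|_p^p$ there is $c>0$ with $\EE[e^{-tQ/2}]\ge c\,e^{-Bt^{p/2}}$ for all $t\ge0$. Therefore
$$\EE[Q^{-k/2}]=\frac{2^{-k/2}}{\Gamma(k/2)}\int_0^\infty t^{k/2-1}\EE[e^{-tQ/2}]\,dt\ge c\,2^{-k/2}\,\frac{\Gamma(k/p)}{\Gamma(k/2)}\,B^{-k/p}.$$
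Since $1/p-1/2=\gamma$, Stirling's formula and \eqref{akQ} yield
$$\liminf_{k\to\infty}\big(a_k/(k!)^\gamma\big)^{1/k}\ge\tfrac12\,\E(u)^{-1/2}(pB)^{-1/p}.$$
The left side is finite by Theorem \ref{thm1}. This forces $b>0$ and $\rho<\infty$. We conclude by letting $B\downarrow b\|n_u\|_p^p$ and optimizing over $u$. \hfill$\square$

\subsection{Proof of Proposition \ref{reduce}}
We first pass to a circle. As $Y$ may make long jumps, we choose its length at random. Let $\tau_0:=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which $|Y-Y_{\tau_i}|>1$. Then $\PP(\tau_m\le t)\le e^t\,\EE[e^{-\tau_1}]^m=e^{t-cm}$. By the Cauchy--Schwarz inequality and Theorem \ref{thm1} with $r=2$,
$$\EE[\Psi_\bT,\ \tau_{k^2}\le T_k]\le C^k(k!)^\gamma e^{-ck^2/2}\Big(\int_0^\infty e^{-t/2}t^{-\delta}dt\Big)^k .$$
This gives the second term in the proposition.

On the event $\{\tau_{k^2}>T_k\}$, the path up to $T_k$ lies in the union $U$ of the intervals $[Y_{\tau_i}-1,Y_{\tau_i}+1]$, $i<k^2$. Let $\ell$ be uniform in $[\ell_0,2\ell_0]$, where $\ell_0:=24k^4$. The projection onto $\RR/\ell\ZZ$ is injective on $U$ unless $|d-j\ell|\le2$ for some $j\ge1$ and one of the at most $k^4$ distances $d=|Y_{\tau_i}-Y_{\tau_{i'}}|$.

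For a given $d$, the values of $j$ for which this can happen lie in some range $[j_0,3j_0]$. Each of them excludes a set of $\ell$ of measure at most $4/j$, so the total measure excluded is at most $12$. Hence the projection is injective on $U$ with probability at least $1/2$. In that case $\Psi_\bT$ equals its analogue on the circle. Writing $a_k(\ell)$ for the analogue of $a_k$ on $\RR/\ell\ZZ$, we obtain
\begin{equation}\label{fold}
\EE[\Psi_\bT,\ \tau_{k^2}>T_k]\le2\sup_{\ell_0\le\ell\le2\ell_0}a_k(\ell).
\end{equation}
Lemma \ref{resolvent} with $f=1$ gives $a_k(\ell)\le\sup_\Theta\EE[\|K_\Theta\|^k]$. Take $R$ from Lemma \ref{ims}. For $f\in L^2(\TT)$ and smooth $g$ we have $\langle f,g\rangle=\int_0^\ell\langle\chi_zf,\chi_zg\rangle\,dz$. So \eqref{var} and part (a) of that lemma give
$$\langle f,S_\theta f\rangle\le(1+\eps)\int_0^\ell s_\theta^{(z,z+R)}(\chi_zf)\,dz,$$
where the right side is computed with the periodic scenery. Integrate in $\theta$ and use $\int_0^\ell\|\chi_zf\|_2^2\,dz=\|f\|_2^2$. This yields
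$$\|K_\Theta\|\le(1+\eps)\max_{j\in\ZZ,\ 0\le j<\ell}\Lambda_{(j,j+R+1)} .$$
If $\ell>R+1$, each variable in the maximum has the law of $\Lambda_I$ with $I=(0,R+1)$. Hence $a_k(\ell)\le(\ell+1)(1+\eps)^k\EE[\Lambda_I^k]$, and \eqref{fold} completes the proof. \hfill$\square$

\subsection{Proof of Proposition \ref{window}}
Put $q:=1/(2\gamma)=p/(2-p)$. The constant $\rho$ enters through the following deterministic bound.

\begin{lem}\label{determ}
Let $V$ be a positive step function on $I$, and let $Z:=\int_IV^{-q}$. If $\|f\|_2\le1$, then
$$\frac1{2\pi}\int_\RR\ \sup_{g\in C_c^\infty(I)}\Big\{2\langle f,g\rangle-\E(g)-\theta^2\int Vg^2\Big\}\,d\theta\le\frac\rho2\,Z^\gamma .$$
\end{lem}

\begin{proof}
By separability and monotone convergence, it suffices to take the supremum over a finite set of functions $g$ containing $0$. It is then attained at some $g_\theta$ which is an even step function of $\theta$ with compact support. Set $u(x,y):=\frac1{2\pi}\int g_\theta(x)e^{i\theta y}d\theta$. The left side becomes
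$$2\langle f,u(\cdot,0)\rangle-\E(u)-\int Vn_u^2 .$$
The function $u$ is a finite sum of products of a function in $C_c^\infty(I)$ and a function in $H^1(\RR)$. By density, it satisfies the inequality defining $\rho$. H\"older's inequality gives $\|n_u\|_p^2\le Z^{2\gamma}\int Vn_u^2$. Hence
$$\E(u)+\int Vn_u^2\ge2\,\E(u)^{1/2}\|n_u\|_pZ^{-\gamma}\ge2\rho^{-1}Z^{-\gamma}\|u(\cdot,0)\|_2^2 .$$
We conclude by maximizing $2x-2\rho^{-1}Z^{-\gamma}x^2$ over $x$.
\end{proof}

Fix $\eps\in(0,1/2)$ and take $R$ from Lemma \ref{ims}. Constants may now depend on $\eps$, $R$ and $I$, but not on $h$, $\theta$ or $k$.

\medskip\noindent\emph{Step 1: replacing the scenery by a potential.}
Let $h\in(0,1]$ and $\lambda:=(R/h)^\alpha$. For an interval $J$ of length $h$, put $v_J:=N_\lambda(\xi_J)^2/h$. Let $[g]_J^2$ denote $\iint_{J^2}|g(x)-g(y)|^2|x-y|^{-1-\alpha}\,dx\,dy$ if $\alpha<2$, and $\int_Jg'^2$ if $\alpha=2$. We claim that, for smooth $g$,
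\begin{equation}\label{cell}
N_\lambda(g\xi_J)^2\ge v_J\big(\|g\|_{L^2(J)}-Ch^{\alpha/2}[g]_J\big)_+^2 .
\end{equation}
The inequality is invariant under dilation, so we may take $h=1$. Let $\bar g$ be the mean of $g$ on $J$. The Poincar\'e inequality gives $\|g-\bar g\|_{L^2(J)}\le C[g]_J$. By reflection and cut-off, $(g-\bar g)|_J$ therefore has a Lipschitz extension $\tilde g$ with $\E(\tilde g)\le C[g]_J^2$. By \eqref{mult}, $N_\lambda(g\xi_J)\ge(|\bar g|-C[g]_J)N_\lambda(\xi_J)$, and \eqref{cell} follows.

Let $\mathcal P_z$ be the partition of $\RR$ into intervals with endpoints in $z+h\ZZ$. For a constant $m_0>0$, define $w^z_\theta:=\min(\theta^2v_J,\,m_0h^{-\alpha})$ on each $J\in\mathcal P_z$. Use \eqref{cell}, the inequality $(x-y)_+^2\ge(1-\eps)x^2-y^2/\eps$ for $x,y\ge0$, and $\sum_J[g]_J^2\le C\E(g)$. We get
$$\theta^2\sum_{J\in\mathcal P_z}N_\lambda(g\xi_J)^2\ge(1-\eps)\int w_\theta^zg^2-Cm_0\,\E(g).$$
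Fix $m_0$ so that $Cm_0\le\eps$. Averaging over $z\in[0,h]$ and using Lemma \ref{ims}(b), we obtain
$$\E(g)+\theta^2N(g\xi)^2\ge\frac{1-\eps}{1+\eps}\ \frac1h\int_0^h\Big(\E(g)+\int w_\theta^zg^2\Big)dz .$$
Consequently, for every $h\in(0,1]$,
\begin{equation}\label{pot}
s^I_\theta(f)\le\frac{1+\eps}{1-\eps}\ \frac1h\int_0^h\sup_{g\in C_c^\infty(I)}\Big\{2\langle f,g\rangle-\E(g)-\int w^z_\theta g^2\Big\}\,dz .
\end{equation}

\medskip\noindent\emph{Step 2: the law of the potential.}
By \eqref{scal}, the variables $v_J$, $J\in\mathcal P_z$, are independent copies of $h^{2\gamma}v$, where $v:=N_{R^\alpha}(\xi_{[0,1]})^2$. In the bound $\PP(v\le x)\le e^{tx/2}\EE[e^{-tv/2}]$ take $t=(pb/x)^{1+q}$. Lemma \ref{smallball} then gives, as $x\to0$,
$$\PP(v\le x)\le\exp\big(-(c_*+o(1))x^{-q}\big),\qquad c_*:=\gamma\,(pb)^{1+q}.$$
Fix $c_1\in(0,c_*)$. Then $\EE[\exp(c_1v^{-q})]<\infty$. We shall use the inequality
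\begin{equation}\label{elem}
x^m\le(m/(ec_1))^m\,e^{c_1x},\qquad x,m>0 .
\end{equation}
With $m=2\gamma k$, it shows that $\|1/v\|_{L^k(\PP)}\le Ck^{2\gamma}$.

\medskip\noindent\emph{Step 3: large values of $\theta$.}
Let $\Sigma_\theta:=\sup_{\|f\|_2\le1}s_\theta^I(f)$. For $\|f\|_2\le1$, the supremum in \eqref{pot} is at most
$$1/\min_Iw^z_\theta\le h^\alpha/m_0+\theta^{-2}\max_Jv_J^{-1},$$
where the maximum is over at most $C/h$ intervals. For $\theta=k^\gamma\vartheta$ this gives
$$\|\Sigma_\theta\|_{L^k(\PP)}\le C\big(h^\alpha+\vartheta^{-2}h^{-2\gamma-1/k}\big).$$
For $|\vartheta|\ge1$ choose $h=|\vartheta|^{-1/(\alpha\delta)}$. Since $\alpha+2\gamma=2\alpha\delta$, the bound becomes $C|\vartheta|^{-1/\delta+1/(k\alpha\delta)}$. As $\delta<1$, there is $\vartheta_0$ such that, for all large $k$,
\begin{equation}\label{large}
\Big\|\int_{|\theta|>\vartheta_0k^\gamma}\Sigma_\theta\,d\theta\Big\|_{L^k(\PP)}\le\eps k^\gamma .
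\end{equation}

\medskip\noindent\emph{Step 4: the main range.}
Now fix $h\in(0,1]$, independent of $k$, such that $|I|(\vartheta_0^2h^\alpha/m_0)^q\le\eps$. For $|\theta|\le\vartheta_0k^\gamma$ we have $w_\theta^z\ge\theta^2V^z$, where $V^z:=\min(v_J,\,m_0h^{-\alpha}\vartheta_0^{-2}k^{-2\gamma})$ on $J\in\mathcal P_z$. Since $2\gamma q=1$,
$$\int_I(V^z)^{-q}\le X^z+\eps k,\qquad X^z:=\sum_{J\in\mathcal P_z,\ J\cap I\ne\emptyset}h\,v_J^{-q}.$$
By \eqref{pot} and Lemma \ref{determ},
$$\Lambda_I\le\frac{1+\eps}{1-\eps}\ \frac\rho2\ \frac1h\int_0^h(X^z+\eps k)^\gamma dz+\int_{|\theta|>\vartheta_0k^\gamma}\Sigma_\theta\,d\theta .$$
The variable $X^z$ is a sum of at most $|I|/h+2$ independent copies of $v^{-q}$. So $\EE[e^{c_1X^z}]$ is bounded uniformly in $z$ and $k$. Apply \eqref{elem} with $m=\gamma k$, and use \eqref{large}. We get
$$\limsup_{k\to\infty}k^{-\gamma}\|\Lambda_I\|_{L^k(\PP)}\le\frac{1+\eps}{1-\eps}\ \frac\rho2\Big(\frac\gamma{ec_1}\Big)^\gamma e^{c_1\eps}+\eps .$$
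Let $c_1\uparrow c_*$ and $\eps\downarrow0$. Since $(\gamma/c_*)^\gamma=(pb)^{-1/p}$ and $(k!)^{1/k}\sim k/e$, this proves Proposition \ref{window}, and with it Theorem \ref{thm3}. \hfill$\square$

\section{Proof of Corollary \ref{cor4}}\label{secbrown}
For $\beta=2$, the quantity $2\Phi(\lambda,\ell)$ is the logarithm of $\det(\mathrm{Id}+G_\lambda)$, where $G_\lambda$ is the covariance operator of $\phi_\lambda$ on $[0,\ell]$. By the Szeg\H o limit theorem for convolution operators \cite[Chapter 8]{GS},
$$\lim_{\ell\to\infty}\frac{\Phi(\lambda,\ell)}\ell=\frac1{4\pi}\int\log\Big(1+\frac1{\lambda+|\omega|^\alpha/2}\Big)d\omega .$$
Letting $\lambda\to0$ gives $b=2^{1/\alpha-1}/\sin(\pi/\alpha)$.

Now let $\alpha=\beta=2$, so that $p=1$, $b=2^{-1/2}$ and $\E(u)=\|u\|_2^2+\frac12\|\partial_xu\|_2^2$. Dilations in $x$ preserve $\int u(x,0)^2dx/\|n_u\|_1$, and the minimum of $\E$ over the dilations of $u$ is $\sqrt2\,\|u\|_2\|\partial_xu\|_2$. Hence $\rho=2^{-1/4}\kappa$ and $\A=2^{-1/4}\kappa$. The two asymptotic formulas follow from Theorem \ref{thm3}.

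The inequality $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$ gives $u(x,0)^2\le\|u(x,\cdot)\|_2\,n_u(x)$. Its vector-valued version gives $\sup_x\|u(x,\cdot)\|_2^2\le\|u\|_2\|\partial_xu\|_2$. So $\kappa\le1$. For the lower bound, approximate $u(x,y)=f(x)e^{-|y|}$, where $f=(1+\cos)\mathbf 1_{[-\pi,\pi]}$ is the extremal function in Nash's inequality \cite{CL}. This gives
$$\kappa\ge\frac{\|f\|_2^{3/2}}{\|f'\|_2^{1/2}\|f\|_1}=\frac{3^{3/4}}{2\sqrt\pi}.$$
Finally, the tail estimate implies $\PP(y\le\L_1(0)\le2y)\ge e^{-Cy^{4/5}}$ for large $y$. Take $y=|x|^{10/9}$. Then the density $\varphi$ of the absolutely continuous part of the law of $\sqrt{\L_1(0)}\,\mathcal N$ satisfies $\varphi(x)\ge e^{-C|x|^{8/9}}$ for large $|x|$. As $\varphi$ is nonincreasing in $|x|$, we get $\int(1+x^2)^{-1}\log\varphi(x)\,dx>-\infty$. By Krein's criterion \cite{A}, a law with this property is not determined by its moments. \hfill$\square$

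\end{document}
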